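\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\K{\mathbb{K}}
\def\O{\mathcal{O}}
\def\cc{\mathcal{C}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Lifting Tropical Curves and Exact Differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph that arises by tropicalizing an algebraic curve carries a family of
piecewise-linear functions with special properties. This theorem of Katz
obstructs the lifting of tropical curves of any genus. We give a short proof
that needs no log structures, toric degenerations, or infinitesimal
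thickenings. The main step is to observe that on a connected part of the
central fiber, $du$ vanishes to the same order as $u-u(P)$, for a point $P$
specializing to that part.
\end{abstract}

\maketitle

\section{Introduction}

Tropicalization replaces an algebraic curve in a torus by a graph in Euclidean
space. Write $\K=\C((t))$ and $\O=\C[[t]]$. A map $f:C^*\to(\K^*)^n$ from a
smooth curve determines a piecewise-linear map $\Trop(f):\Sigma\to\R^n$, where
$\Sigma$ is the dual graph of a regular semistable model $\cc$ of the curve.
The lifting problem asks which maps of graphs are obtained in this way.

Speyer \cite{Spe} found that in genus $1$, a cycle lying in a hyperplane
imposes a condition on edge lengths, called well-spacedness. Nishinou \cite{N}
studied this phenomenon by deformation theory, and Baker--Payne--Rabinoff
\cite{BPR16} did so on Berkovich curves. Katz proved the following necessary
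condition, which applies in every genus, and derived well-spacedness from it.
Here $M=\Hom((\K^*)^n,\K^*)$, and $\Sigma^\bullet$ is $\Sigma$ with its
unbounded edges removed.

\begin{theorem}[{\cite[Theorem 1.1]{K}}]\label{main}
Let $\Trop(f):\Sigma\to\R^n$ be the parameterized tropicalization of a map
$f:C^*\to(\K^*)^n$ from a smooth curve. For some $l$, the $l$-fold subdivision
of $\Sigma$ carries non-negative piecewise-linear functions $\varphi_m$ with
integer slopes, one for each $m\in M$, such that
\begin{enumerate}
\item $\varphi_m\in L(K_\Sigma)$;
\item $\varphi_m$ vanishes on each edge $e$ with $m\cdot e\neq0$;
\item $\varphi_m$ has non-zero slope on each edge $e$ with $m\cdot e=0$;
\item if $c\in\R$ and $\Gamma'=\{x\in\Sigma\mid\<m,\Trop(f)(x)\>=c\}$, then
$\varphi_m$ is $\cc_0$-ample on each bounded connected subgraph $\Gamma$ lying
in the interior of $\Gamma'$.
\end{enumerate}
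In addition, $m\mapsto\varphi_m|_{\Sigma^\bullet}$ is a tropical homomorphism.
\end{theorem}

The terms are explained in section 2. The purpose of this paper is to prove
Theorem \ref{main} by elementary means. Its substance lies in (3) and (4), and
we obtain both from a statement that mentions neither a torus nor a hyperplane.

\begin{theorem}\label{exact}
Let $u$ be a non-constant regular function on $C^*$ such that the zeroes of
$du$ are $\K$-rational. Let $\delta$ be the piecewise-linear function on
$\Sigma$ recording the orders of $du$ along the components of the central
fiber. Then $\delta$ has non-zero slope on every edge and is $\cc_0$-ample on
every bounded connected subgraph.
\end{theorem}

As in \cite{K}, the function $\varphi_m$ records the orders of $du/u$ for
$u=f^*z^m$. Thus $\varphi_m=\delta-\<m,\Trop(f)\>$, and (3) and (4) are Theorem
\ref{exact} read on a level set of $\<m,\Trop(f)\>$.

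The proof in \cite{K} extends $f$ to a log morphism into a toric scheme,
following Nishinou--Siebert \cite{NS}, and specializes sections of the sheaf of
log differentials. For (4), it starts from the order $h$ of $du/u$ along
$\Gamma$, argues that $u$, suitably scaled, is constant on the $(h-1)$st order
thickening of a nodal curve, and subtracts a lift of that constant. We reverse
the order of these steps. We first subtract the value of $u$ at one point, and
then divide by the largest possible power of $t$. On the central fiber, the
result has a zero and is not identically zero, so its differential is non-zero
somewhere. This identifies the power of $t$, and no thickening appears. The
remaining assertions follow from the equation $xy=t$ of a node and the degree
of a $1$-form.

Several ingredients come from earlier work, although we prove them all here.
The choice of $\varphi_m$, the shape of the section in (4), and the base change
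that makes zeroes rational are due to Katz. Lemma \ref{slopes} is a form of the
familiar slope formula and ultrametric inequality; see \cite[\S7]{K},
\cite[Theorem 5.15]{BPR13}, and, for $1$-forms, Baker--Nicaise \cite{BN} and
Temkin--Tyomkin \cite{TT}, who also have versions of the degree count behind
(1). On a single component, subtracting a constant and rescaling is the usual
way to find the limit of the pencil spanned by $1$ and $u$, as in the theory of
limit linear series \cite{EH}. Conditions close to those of Theorem \ref{exact}
occur in Benirschke's description of the closure of double ramification loci
\cite{Ben}, where they are derived from periods of differentials.

The paper is organized as follows. Section 2 contains the definitions. Section
3 attaches a piecewise-linear function to a rational function or $1$-form.
Theorem \ref{exact} is proved in section 4 and Theorem \ref{main} in section 5.

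\section{Lifting Condition}

In this section, we fix notation and recall the vocabulary of \cite{K}.

Let $C$ be a smooth, projective, geometrically connected curve over $\K$. A
{\em model} of $C$ is a regular scheme $\cc$, flat and proper over $\O$, with
generic fiber $C$ and reduced nodal central fiber $\cc_0$, together with
disjoint marked sections $\sigma_1,\dots,\sigma_r$ in the smooth locus. The
curve $C^*$ is the complement of the marked points in $C$. (A puncture across
which $f$ extends may be either marked or filled in.) Our proof applies to any
model, and in particular to the one used in \cite{K}.

The {\em dual graph} $\Sigma$ has a vertex $v$ for each component $C_v$ of
$\cc_0$, an edge $e$ of length $1$ for each node $p_e$, and an unbounded edge
$e$ for each marked point $p_e\in\cc_0$. The points $p_e$ are called {\em
special}. We write $g(v)$ for the geometric genus of $C_v$ and $\deg(v)$ for
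the valence of $v$, counting unbounded edges.

Base change to $\C[[t^{1/l}]]$ followed by minimal resolution gives a new
model, in which each node is replaced by a chain of $l-1$ rational curves
\cite[\S10.3]{Liu}. Its dual graph is the {\em $l$-fold subdivision} of
$\Sigma$. After subdividing, we reuse the names $t$, $\K$, $\cc$, $\Sigma$, and
the new edges have length $1$. Since the $2$-fold subdivision has no loops, we
assume from now on that every $C_v$ is smooth.

A {\em piecewise-linear function} $\varphi$ on $\Sigma$ is a continuous
function that is affine on each edge. Its slope along $e$, directed away from
$v$, is $s_\varphi(v,e)$. The condition $\varphi\in L(K_\Sigma)$, also written
$\Delta(\varphi)+K_\Sigma\geq0$, means that
\[\sum_{e\ni v}s_\varphi(v,e)\leq\deg(v)+2g(v)-2
\quad\text{for every vertex }v.\]

\begin{definition}
Let $\varphi$ be piecewise-linear with integer slopes, and let $\Gamma$ be a
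bounded connected subgraph of $\Sigma$. Put $h=\min_{v\in\Gamma}\varphi(v)$ and
\[D_\varphi=\sum_{\substack{v\in\Gamma\\ \varphi(v)=h}}\
\sum_{\substack{e\ni v\\ s_\varphi(v,e)<0}}-s_\varphi(v,e)\,(p_e).\]
The function $\varphi$ is {\em $\cc_0$-ample on $\Gamma$} if the curve
$(\cc_\Gamma)_0=\bigcup_{v\in\Gamma}C_v$ carries a rational function, with
poles bounded by $D_\varphi$, that is non-constant on $C_v$ precisely when
$\varphi(v)=h$.
\end{definition}

An edge contributing to $D_\varphi$ descends below $h$, so it has only one
vertex in $\Gamma$, and $p_e$ is a smooth point of $(\cc_\Gamma)_0$. In
\cite{K}, the sum is taken over edges of $\Gamma'$ outside $\Gamma$, and the
property is called ampleness on $\Gamma$ {\em in $\Gamma'$}. The divisor is the
same, because in (4) every edge meeting $\Gamma$ lies in $\Gamma'$.

\begin{definition}
The assignment $m\mapsto\varphi_m|_{\Sigma^\bullet}$ is a {\em tropical
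homomorphism} if $\varphi_0=\infty$ and, for all $m,m'\in M$, the minimum of
$\varphi_m$, $\varphi_{m'}$, $\varphi_{m+m'}$ is attained at least twice at
each point of $\Sigma^\bullet$.
\end{definition}

As in \cite{K}, one takes $\varphi_m=\infty$ whenever $f^*z^m$ is constant, and
(1)--(4) are then vacuous. This convention is forced: for such $m$, any finite
non-negative $\varphi$ has $D_\varphi=0$ on $\Gamma=\Sigma^\bullet$ and so
violates (4).

We will use four standard facts.
\begin{enumerate}
\item[(F1)] A rational section of a line bundle on a regular scheme is regular
at every point that does not lie on its divisor of poles.
\item[(F2)] Every smooth closed point of $\cc_0$ is the specialization of a
point of $C(\K)$ (Hensel's lemma).
\item[(F3)] The only extension of $\K$ of degree $j$ in $\overline{\K}$ is
$\C((t^{1/j}))$ (Puiseux's theorem).
\item[(F4)] The divisor of a non-zero rational $1$-form on a smooth projective
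curve of genus $g$ has degree $2g-2$.
\end{enumerate}

\section{Specialization of Functions and Forms}

In this section, we define vanishing functions and use them to describe
$\Trop(f)$.

Away from the nodes, $\Omega^1_{\cc/\O}$ is a line bundle that restricts to
$\Omega^1_{C_v}$ on $C_v$. Let $\eta$ be a non-zero rational function or
$1$-form on $C$, and let $\ord_v(\eta)$ be its order along $C_v$. Since $t$ is
a uniformizer along $C_v$,
\[\eta_v=\bigl(t^{-\ord_v(\eta)}\eta\bigr)\big|_{C_v}\]
is a non-zero rational function or $1$-form on $C_v$. Restriction to $C_v$
commutes with $d$, and in characteristic $0$ only constants have zero
differential. So for a rational function $F$ with $\ord_v(F)\geq0$,
\begin{equation}\label{d}
\ord_v(dF)\geq0,\ \text{with equality if and only if $F|_{C_v}$ is
non-constant.}
\end{equation}

\begin{lemma}\label{slopes}
If the zeroes and poles of $\eta$ are $\K$-rational, there is a
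piecewise-linear function $\varpi_\eta$ on $\Sigma$ with
$\varpi_\eta(v)=\ord_v(\eta)$ and
\[s_{\varpi_\eta}(v,e)=
\begin{cases}
\ord_{p_e}(\eta_v)&\text{if $\eta$ is a function,}\\
\ord_{p_e}(\eta_v)+1&\text{if $\eta$ is a $1$-form.}
\end{cases}\]
Put $\varpi_0=\infty$. If $\eta_1+\eta_2=\eta_3$, where each $\eta_i$ is such a
$1$-form or zero, then the minimum of the three functions $\varpi_{\eta_i}$ is
attained at least twice at each point of $\Sigma^\bullet$.
\end{lemma}

\begin{proof}
On unbounded edges, we take the slope formula as the definition. Let $e=vw$ be
bounded, and put $a=\ord_v(\eta)$, $b=\ord_w(\eta)$. The regular local ring $A$
of $\cc$ at $p_e$ has parameters $x,y$ with $xy=t$, $C_v=\{y=0\}$, and
$C_w=\{x=0\}$. The form $dx/x=-dy/y$ generates $\Omega^1_{\cc/\O}$ on
$\Spec A\setminus\{p_e\}$. No $\K$-point specializes to $p_e$, since $t$ is not
a product of two non-units of $\O$. The divisor of $\eta$ on
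$\Spec A\setminus\{p_e\}$ is therefore $aC_v+bC_w$. By (F1), there is a unit
$\epsilon\in A$ with
\begin{equation}\label{monomial}
\eta=\epsilon\,x^by^a\qquad\text{or}\qquad
\eta=\epsilon\,x^by^a\,\frac{dx}{x}.
\end{equation}
Now $x^by^a=t^ax^{b-a}$, and $x$ is a uniformizer on $C_v$ at $p_e$. So the
prescribed slope at $v$ is $b-a$, which is the slope of the affine function on
$e$ with values $a$ and $b$ at its ends.

The last assertion holds at a vertex $v$ because $\ord_v$ is a valuation. For
the point of $e$ at distance $\tau\in(0,1)$ from $v$, give $x$ weight $\tau$
and $y$ weight $1-\tau$, and expand $\epsilon$ in $\widehat A=\C[[x,y]]$. By
\eqref{monomial}, the value $(1-\tau)a+\tau b$ of $\varpi_\eta$ is the least
weight of a monomial in the series $\eta/(dx/x)$. A monomial of least weight
among the three series must occur in at least two of them.
\end{proof}

Following \cite{K}, we call $\varpi_\eta$ the {\em vanishing function} of
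$\eta$. The function $u_m=f^*z^m$ has zeroes and poles only at marked points,
and the {\em parameterized tropicalization} is given by
\[\<m,\Trop(f)\>=\varpi_{u_m}\qquad(m\in M).\]
We write $m\cdot e$ for the slope of this function on $e$. In \cite[\S6]{K},
the slope is described as the residue of $d(u_m)_v/(u_m)_v$ at $p_e$, which is
the same integer. (Unbounded edges are traversed there at a different speed,
which does not affect Theorem \ref{main}.) By \eqref{monomial}, subdivision
only multiplies $\Trop(f)$ by $l$, because $x$ and $y$ have orders $j$ and
$l-j$ along the $j$th inserted component.

\section{Vanishing Functions of Exact Differentials}

In this section, we prove Theorem \ref{exact}. Let $u$ be a non-constant
regular function on $C^*$, and let $\Gamma$ be a bounded connected subgraph,
possibly a single vertex. Let $U$ be obtained from $(\cc_\Gamma)_0$ by removing
the marked points and the points on components $C_w$ with $w\notin\Gamma$. By
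(F2), we may pick $P\in C^*(\K)$ specializing to a non-special point $p\in U$.

\begin{lemma}\label{key}
We have
\[\min_{v\in\Gamma}\ord_v(du)=\min_{v\in\Gamma}\ord_v\bigl(u-u(P)\bigr).\]
If $h$ is this integer, then $F=t^{-h}(u-u(P))$ is regular at every point of
$U$.
\end{lemma}

\begin{proof}
Define $h$ to be the right side. The poles of $F$ on $\cc$ lie along marked
sections and components $C_w$ with $w\notin\Gamma$. These miss $U$, so $F$ is
regular at every point of $U$ by (F1).

The restriction $F|_U$ vanishes at $p$ because $F(P)=0$, and it is not
identically zero by the choice of $h$. Since $U$ is connected, $F$ is
non-constant on some $C_v$ with $v\in\Gamma$. By \eqref{d},
$\min_{v\in\Gamma}\ord_v(dF)=0$. The lemma follows because $du=t^h\,dF$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Here $\delta=\varpi_{du}$. Take $h$ and $F$ from Lemma \ref{key}, so that
$h=\min_{v\in\Gamma}\delta(v)$ and $du=t^h\,dF$. For $v\in\Gamma$, \eqref{d}
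shows that $F|_{C_v}$ is non-constant precisely when $\delta(v)=h$. In that
case
\begin{equation}\label{primitive}
(du)_v=d(F|_{C_v}).
\end{equation}
Suppose that $F|_{C_v}$ has a pole of order $j\geq1$. Then $\delta(v)=h$. The
pole lies outside $U$, so it is a special point $p_e$. By \eqref{primitive},
$(du)_v$ has a pole of order $j+1$ there, so $s_\delta(v,e)=-j$ by Lemma
\ref{slopes}. Hence $p_e$ has coefficient $j$ in $D_\delta$. All nodes of
$(\cc_\Gamma)_0$ lie in $U$, where $F$ is regular. The restriction of $F$ to
$(\cc_\Gamma)_0$ therefore shows that $\delta$ is $\cc_0$-ample on $\Gamma$.

Taking $\Gamma=\{v\}$ in \eqref{primitive}, we see that every $(du)_v$ is
exact. An exact form has no simple poles, so
$s_\delta(v,e)=\ord_{p_e}((du)_v)+1$ is never $0$.
\end{proof}

\section{Proof of Lifting Condition}

We now deduce Theorem \ref{main}. Put $\omega_m=du_m/u_m$.

\subsection*{The subdivision}
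The poles of $\omega_m$ on $C$ are simple and lie among the $r$ marked points.
If $\omega_m\neq0$, then by (F4) each of its zeroes has degree at most
$2g(C)-2+r$ over $\K$. Choose $l$ divisible by every positive integer up to
this bound, which is independent of $m$, and pass to the $l$-fold subdivision.
By (F3), the zeroes of every non-zero $\omega_m$, and so also those of
$du_m=u_m\omega_m$, are now $\K$-rational. Define
\[\varphi_m=\varpi_{\omega_m}.\]
These functions have integer slopes. Since $\omega_0=0$ and
$\omega_m+\omega_{m'}=\omega_{m+m'}$, Lemma \ref{slopes} shows that they form a
tropical homomorphism on $\Sigma^\bullet$.

Fix $m$ with $u_m$ non-constant, and drop the subscript $m$. Put
$\psi=\varpi_u=\<m,\Trop(f)\>$ and $\delta=\varpi_{du}$. From $du=u\omega$ we
get $\varphi=\delta-\psi$.

\subsection*{Non-negativity and property (1)}
Applying \eqref{d} to $t^{-\psi(v)}u$ gives $\varphi(v)\geq0$. By (F1),
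$t^{-\varphi(v)}\omega$ is a regular section of
$\Omega^1_{\cc/\O}(\sum\sigma_i)$ at every point of $C_v$ that is not a node.
So $\omega_v$ has at worst simple poles at marked points. This says that the
slopes of $\varphi$ on unbounded edges are non-negative, and hence
$\varphi\geq0$ on $\Sigma$. Likewise, $\omega_v$ is regular at non-special
points, so (F4) gives
\[\sum_{e\ni v}s_\varphi(v,e)=\deg(v)+\sum_{e\ni v}\ord_{p_e}(\omega_v)
\leq\deg(v)+2g(v)-2.\]

\subsection*{Property (2)}
Let $v$ be a vertex of an edge $e$ with $m\cdot e\neq0$. Then $u_v$ has a zero
or pole at $p_e$, so $\omega|_{C_v}=d(u_v)/u_v$ is non-zero and has a simple
pole at $p_e$. Thus $\varphi(v)=0$ and $s_\varphi(v,e)=0$.

\subsection*{Properties (3) and (4)}
If $m\cdot e=0$, then $\psi$ is constant on $e$, so $\varphi$ has the same
slope there as $\delta$. If $\Gamma$ lies in the interior of
$\Gamma'=\psi^{-1}(c)$, then $\varphi=\delta-c$ on $\Gamma$ and on every edge
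meeting it. So $\varphi$ and $\delta$ attain their minima on $\Gamma$ at the
same vertices, and $D_\varphi=D_\delta$. Both properties now follow from
Theorem \ref{exact}. \qed

\begin{thebibliography}{99}

\bibitem{BN} M.~Baker and J.~Nicaise, \emph{Weight functions on Berkovich
curves}, Algebra Number Theory \textbf{10} (2016); arXiv:1506.01263.

\bibitem{BPR13} M.~Baker, S.~Payne, and J.~Rabinoff, \emph{On the structure of
nonarchimedean analytic curves}, in Tropical and Non-Archimedean Geometry,
Contemp. Math. \textbf{605} (2013); arXiv:1404.0279.

\bibitem{BPR16} M.~Baker, S.~Payne, and J.~Rabinoff, \emph{Nonarchimedean
geometry, tropicalization, and metrics on curves}, Algebr. Geom. \textbf{3}
(2016); arXiv:1104.0320.

\bibitem{Ben} F.~Benirschke, \emph{The closure of double ramification loci via
strata of exact differentials}, arXiv:2012.07703.

\bibitem{EH} D.~Eisenbud and J.~Harris, \emph{Limit linear series: basic
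theory}, Invent. Math. \textbf{85} (1986).

\bibitem{K} E.~Katz, \emph{Lifting tropical curves in space and linear systems
on graphs}, Adv. Math. \textbf{230} (2012); arXiv:1009.1783.

\bibitem{Liu} Q.~Liu, \emph{Algebraic Geometry and Arithmetic Curves}, Oxford
University Press, 2002.

\bibitem{N} T.~Nishinou, \emph{Correspondence theorems for tropical curves},
arXiv:0912.5090.

\bibitem{NS} T.~Nishinou and B.~Siebert, \emph{Toric degenerations of toric
varieties and tropical curves}, Duke Math. J. \textbf{135} (2006).

\bibitem{Spe} D.~Speyer, \emph{Parameterizing tropical curves I: Curves of
genus zero and one}, Algebra Number Theory \textbf{8} (2014).

\bibitem{TT} M.~Temkin and I.~Tyomkin, \emph{Reduction and lifting problem for
differential forms on Berkovich curves}, Adv. Math. \textbf{397} (2022);
arXiv:2005.01397.

\end{thebibliography}

\end{document}
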